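\documentclass[twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bs}{\mathbb{S}}
\newcommand{\mob}{\boldsymbol{\mu}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\Id}{Id}

\title[Powers of rank-one transformations: a short proof]{A short proof of spectral disjointness of powers and Möbius orthogonality in rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
El Abdalaoui, Lemańczyk and de la Rue showed that different positive powers of a bounded-recurrent, non-flat rank-one transformation are spectrally disjoint on the continuous part of the spectrum. They deduced Sarnak's conjecture for bounded rank-one subshifts. We give short, self-contained proofs of both theorems.

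The first comes down to Mazur's lemma and the choice of a least gap between return times. For the second we average over the levels of a tower, which turns Möbius orthogonality into a weak convergence in $L^2$. No analysis of the invariant measures of the subshift, or of the regularity of eigenfunctions, is needed.
\end{abstract}

\renewcommand{\abstractname}{Résumé}
\begin{abstract}
Nous redémontrons brièvement deux théorèmes d'El Abdalaoui, Lemańczyk et de la Rue sur les constructions de rang un. La disjonction spectrale des puissances résulte du lemme de Mazur et du choix d'un écart minimal entre temps de retour. L'orthogonalité à la fonction de Möbius se ramène à une convergence faible dans $L^2$.
\end{abstract}

\section{Introduction}

\subsection{Rank-one constructions and their powers}
\label{sec:defs}
A rank-one transformation is built by cutting and stacking from integers $p_n\ge2$ and $s_{n,i}\ge0$, where $n\ge1$ and $0\le i<p_n$ (see \cite{Fe,Na}). Tower $n$ has base $E_n$ and levels $T^jE_n$, $0\le j<h_n$, with $h_1=1$. At stage $n$ it is cut into $p_n$ columns of equal width, numbered from $0$. Column $i$ receives $s_{n,i}$ spacers, and the columns are stacked in order to form tower $n+1$.

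The total measure is assumed finite, so we obtain an ergodic automorphism $T$ of a probability space $(X,\nu)$. Let $X_n$ be the union of the levels of tower $n$, and let $\Pi_n$ be the orthogonal projection onto the span of their indicator functions. Then $\nu(X_n)\to1$ and $\Pi_n\to\Id$ strongly.

Write $Uf=f\circ T$, and let $\sigma$ be the maximal spectral type of $U$. The type of $U^p$ is the image $\sigma^{(p)}$ of $\sigma$ under $z\mapsto z^p$. The question is whether the continuous parts of $\sigma^{(p)}$ and $\sigma^{(q)}$ are mutually singular for $1\le p<q$.

El Abdalaoui, Lemańczyk and de la Rue \cite{ALR} answered it for the following class. An increasing sequence $(n_k)$ is \emph{stabilizing} if, for every $m\in\Z$, the parameters of stage $n_k+m$ do not depend on $k$ once $k$ is large. Denote these eventual values by $\pi_m$ and $\eta_{m,i}$, $0\le i<\pi_m$. The construction is \emph{bounded-recurrent and non-flat} if it has a stabilizing sequence for which the $\eta_{m,i}$ are uniformly bounded and at least one of the sets
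\begin{equation}\label{eq:S}
\mathcal S_m=\{\eta_{m,i}:\ i<\pi_m-1\}\cup\{\eta_{m,\pi_m-1}+\eta_{m+1,i}:\ i<\pi_{m+1}-1\}
\end{equation}
has two or more elements. No bound on the $\pi_m$ is imposed. The main theorem of \cite{ALR} says that the answer is positive in this class. It follows that it is positive for all \emph{bounded} constructions, those in which $p_n$ and $s_{n,i}$ are uniformly bounded.

The closest simplification that we know is due to Ryzhikov \cite{Ry2}, following \cite{Ry1}. It concerns the weaker property of Furstenberg disjointness, for totally ergodic constructions. It relies on indecomposable Markov intertwinings and does not give the spectral statement.

\subsection{Möbius orthogonality}
Let $\mob$ be the Möbius function. Sarnak \cite{Sa} conjectured that
\begin{equation}\label{eq:sarnak}
\frac1N\sum_{n=1}^N\mob(n)f(S^n\omega)\longrightarrow0
\qquad(f\in C(\Omega),\ \omega\in\Omega)
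\end{equation}
for every topological system $(\Omega,S)$ of zero entropy. Using Riesz products, Bourgain \cite{Bo} treated bounded rank-one subshifts with no spacer on the last column; see also \cite{AS}. That restriction was removed in \cite{ALR}, where two obstacles had to be overcome. The subshift may carry a second ergodic measure, on a fixed point, and eigenfunctions may be discontinuous at that point. The treatment in \cite{Ry2} divides bounded constructions into four classes, and passes to an induced map when there is a finite cyclic factor.

Later work uses much deeper arithmetic, such as the short interval estimates in \cite{EG}, and a proof of the two-point Chowla conjecture has recently been announced \cite{OAI}. We use none of this. Our arithmetic input is the classical estimate of Davenport \cite{Da}: for each $\lambda\in\bs^1$,
\begin{equation}\label{eq:dav}
\sum_{n\le N}\mob(n)\lambda^n=o(N).
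\end{equation}
For bounded constructions only roots of unity occur, and then \eqref{eq:dav} is the prime number theorem in arithmetic progressions.

\subsection{Outline of the paper}
The main theorem of \cite{ALR} (Theorem~2 of the arXiv version) is Theorem~\ref{thm:main} below, and its proof occupies Sections~\ref{sec:mazur}--\ref{sec:recurrent}. We take three ideas from \cite{ALR}: to look for weak limits that are analytic functions of $U$, to compare their exponents, and to shift the stabilizing sequence backwards. The steps are carried out differently.
\begin{itemize}
\item Mazur's lemma gives a pointwise identity between the two limits. This replaces the construction of cyclic subspaces and the choice of branches of roots.
\item The limits are read from return times to the bases of the towers. This replaces the representation over an odometer and the limit theorem for integral automorphisms imported in \cite{ALR}.
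\item The exponents are compared by choosing a least gap. This replaces the limit odometer and the divisibility lemmas of \cite{ALR}. Its nearest relative is the iteration in \cite{Ry2}, which makes differences of spacers divisible by all powers of $p$.
\end{itemize}
The conclusion is slightly stronger than in \cite{ALR}, and the finiteness of the eigenvalue group follows from it at once. Section~\ref{sec:examples} recovers the two examples of \cite{ALR} with $p_n\to\infty$. It is not needed for the theorems.

Section~\ref{sec:sarnak} proves \eqref{eq:sarnak} for all bounded constructions, and for the weakly mixing constructions considered in \cite{ALR} (Theorems~6 and~4 there). We replace $f(S^n\omega)$ by the averages of a function $g$ over the levels of a tower. These averages make sense for every $g\in L^2(X)$, and for an eigenfunction they form an exact geometric progression. Both obstacles mentioned above then disappear, together with the multiscale decomposition of words and the auxiliary topological model used in \cite{ALR}.

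\section{From weak limits to disjointness of spectral types}
\label{sec:mazur}

For a power series $F$, let $\Sigma(F)$ be the set of exponents whose coefficient is not zero. For $Z\subset\bs^1$, write $Z^p=\{z^p:z\in Z\}$. The following criterion is a form of the one in \cite[Section~2]{ALR}. Separating measures by almost everywhere convergent averages, as we do in the proof, is a familiar device for Riesz products \cite{Pe}.

\begin{Prop}\label{prop:mazur}
Let $U$ be a unitary operator on a separable Hilbert space, with maximal spectral type $\sigma$, and let $p,q\ge1$. Let $F$ and $G$ be power series with radii of convergence larger than $1$ such that, for some integers $t_k$,
$$U^{pt_k}\to F(U)\quad\text{and}\quad U^{qt_k}\to G(U)\quad\text{weakly}.$$
Assume that $F(\zeta w^q)\not\equiv G(w^p)$ for every $p$-th root of unity $\zeta$; this holds in particular if $q\Sigma(F)\ne p\Sigma(G)$.

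Then $\sigma$ is carried by a Borel set $Z$ for which $Z^p\cap Z^q$ is finite. Hence the continuous parts of $\sigma^{(p)}$ and $\sigma^{(q)}$ are mutually singular.
\end{Prop}

\begin{proof}
Restricting to a cyclic subspace of maximal type, we see that $(z^{pt_k},z^{qt_k})$ tends weakly to $(F,G)$ in $L^2(\sigma)\oplus L^2(\sigma)$. By Mazur's lemma there are convex combinations $R_i$ of the monomials $z^{t_k}$ such that
$$R_i(z^p)\to F(z)\quad\text{and}\quad R_i(z^q)\to G(z)$$
in norm. Along a subsequence, both limits hold at every point of a Borel set $Z$ of full measure.

Suppose that $u=x^p=y^q$ with $x,y\in Z$. Then
$$F(x)=\lim_iR_i(u)=G(y).$$
Choose $w$ with $w^p=y$. Then $x=\zeta w^q$ with $\zeta^p=1$, so $F(\zeta w^q)=G(w^p)$. By analyticity, each of these $p$ equations has finitely many solutions on $\bs^1$. So there are finitely many possible values of $u=w^{pq}$.

The last assertion follows because $Z^p$ carries $\sigma^{(p)}$ and $Z^q$ carries $\sigma^{(q)}$.
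\end{proof}

\section{Return times and weak limits}
\label{sec:return}

We return to a rank-one construction. For $x\in E_n$ and $j\ge1$, let $\tau_{n,j}(x)$ be the $j$-th return time of $x$ to $E_n$. Let $P_{n,j}$ be the law of the non-negative integer $\tau_{n,j}-jh_n$ under $\nu(\,\cdot\mid E_n)$.

The numbers $i_n,i_{n+1},\dots$ of the columns containing $x\in E_n$ at stages $n,n+1,\dots$ are independent and uniformly distributed. If $v\ge n$ is the first stage at which $i_v<p_v-1$, then
\begin{equation}\label{eq:return}
\tau_{n,1}(x)-h_n=s_{n,i_n}+\dots+s_{v,i_v}.
\end{equation}

The next lemma is the usual computation of weak limits in rank one (compare \cite{ALR,Ry2}), expressed through return times.

\begin{Lemma}\label{lem:limit}
Suppose that $n_k\to\infty$ and that $P_{n_k,j_k}$ converges pointwise to a probability $P$ on $\{0,1,\dots\}$. Then $U^{-j_kh_{n_k}}\to\sum_rP(r)U^r$ weakly.
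\end{Lemma}

\begin{proof}
We omit the index $k$. Put
$$A_r=\bigcup_{0\le i<h_n}T^i\{x\in E_n:\ \tau_{n,j}(x)=jh_n+r\}.$$
This set fills a proportion $P_{n,j}(r)$ of every level, and $T^{jh_n+r}$ sends each of its points back to the same level. Hence, for $f,g$ in the range of $\Pi_n$,
$$\int_{A_r}(U^{jh_n+r}f)\,\bar g\,d\nu=P_{n,j}(r)\langle f,g\rangle.$$
Since $\Pi_n\to\Id$ strongly, the left side tends to $P(r)\langle f,g\rangle$ for any fixed $f,g\in L^2$. Replacing $f$ by $U^{-r}f$ gives
$$\int_{A_r}(U^{jh_n}f)\,\bar g\,d\nu\to P(r)\langle U^{-r}f,g\rangle.$$
Take $f,g$ bounded and sum over $r\le r_0$. The part of $X$ left out has measure tending to $\sum_{r>r_0}P(r)$, which is as small as we please. Thus $U^{jh_n}\to\sum_rP(r)U^{-r}$ weakly, and it remains to take adjoints.
\end{proof}

\section{Spectral disjointness for recurrent constructions}
\label{sec:recurrent}

Let the construction be bounded-recurrent and non-flat along $(n_k)$. After a diagonal extraction, the limits
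$$a_{m,j}(r)=\lim_kP_{n_k+m,j}(r)$$
exist for all $m\in\Z$, $j\ge1$ and $r\ge0$. Set $F_{m,j}(z)=\sum_ra_{m,j}(r)z^r$ and $\Sigma_{m,j}=\Sigma(F_{m,j})$.

\begin{Lemma}\label{lem:laws}
The following properties hold.
\begin{enumerate}
\item[(a)] $F_{m,j}(1)=1$, and $F_{m,j}$ has radius of convergence larger than $1$.
\item[(b)] Some $\Sigma_{m,1}$ has at least two elements.
\item[(c)] For every $q\ge1$, each $\Sigma_{m,j}$ has a translate contained in some $\Sigma_{m',j'}$ with $q\mid j'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $n=n_k+m$.

(a) Let $R\ge1$ bound all the $\eta_{m,i}$, and fix $t\ge1$. For large $k$, the spacer parameters of stages $n,\dots,n+t-1$ are at most $R$. By \eqref{eq:return}, $\tau_{n,1}-h_n$ can then exceed $Rt$ only if $x$ lies in the last column at all these stages. This has probability at most $2^{-t}$. The first return map preserves $\nu(\,\cdot\mid E_n)$, so $\tau_{n,j}-jh_n$ exceeds $jRt$ with probability at most $j2^{-t}$. Therefore
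$$1-j2^{-t}\le\sum_{r\le jRt}a_{m,j}(r)\le1\qquad(t\ge1),$$
which proves (a).

(b) By \eqref{eq:return}, $a_{m,1}(r)\ge1/(\pi_m\pi_{m+1})$ for every $r\in\mathcal S_m$.

(c) Take $m'=m-q$ and $n'=n-q$. Tower $n$ contains $Q=p_{n'}\cdots p_{n-1}\ge q$ copies of tower $n'$, with bases at heights $0=c_0<\dots<c_{Q-1}$. Choose the least $i\in[0,Q)$ for which $j'=jQ+i$ is a multiple of $q$. An orbit visits $E_{n'}$ exactly $Q$ times on each passage through tower $n$, and at no other time. So $\tau_{n',j'}=\tau_{n,j}+c_i$ on $E_n$. As $\nu(E_n\mid E_{n'})=1/Q$, we get
$$P_{n',j'}(r+c)\ge\frac1QP_{n,j}(r),\qquad\text{where } c=j(h_n-Qh_{n'})+(c_i-ih_{n'}).$$
Both brackets count spacers added at stages $n',\dots,n-1$. Hence $Q$, $j'$ and $c$ do not depend on $k$ for large $k$. In the limit, $\Sigma_{m,j}+c\subset\Sigma_{m',j'}$.
\end{proof}

\begin{Th}\label{thm:main}
Let the construction be bounded-recurrent and non-flat, and let $1\le p<q$. Then $\sigma^{(p)}$ and $\sigma^{(q)}$ are carried by two sets with finite intersection. In particular, their continuous parts are mutually singular.
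\end{Th}

\begin{proof}
Let $d$ be the least positive difference between two elements of one set $\Sigma_{m,j}$, the minimum being taken over all $m$ and $j$. It exists by (b). By (c), it is attained in a set of the form $\Sigma_{m,q\ell}$.

Thus $p\Sigma_{m,q\ell}$ contains two integers at distance $pd$. Distinct elements of $q\Sigma_{m,p\ell}$ are at distance at least $qd>pd$. Consequently
$$q\Sigma_{m,p\ell}\ne p\Sigma_{m,q\ell}.$$
Put $t_k=-\ell h_{n_k+m}$. By (a) and Lemma~\ref{lem:limit}, $U^{pt_k}\to F_{m,p\ell}(U)$ and $U^{qt_k}\to F_{m,q\ell}(U)$ weakly. Proposition~\ref{prop:mazur} applies.
\end{proof}

If $\lambda$ is an eigenvalue of $T$, then so is $\lambda^2$, and $\lambda^2$ is a common atom of $\sigma^{(1)}$ and $\sigma^{(2)}$. So under the hypotheses of Theorem~\ref{thm:main} the group of eigenvalues is finite.

\subsection{The bounded case}

\begin{Cor}\label{cor:bounded}
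For a bounded construction, the continuous parts of $\sigma^{(p)}$ and $\sigma^{(q)}$ are mutually singular whenever $1\le p<q$. All eigenvalues are roots of unity.
\end{Cor}

\begin{proof}
Form the set \eqref{eq:S} with the actual parameters of stages $n$ and $n+1$. If it has two or more elements for infinitely many $n$, a diagonal extraction from these $n$ gives a stabilizing sequence to which Theorem~\ref{thm:main} applies.

Otherwise this set is a singleton $\{e_n\}$ for all large $n$. Then $s_{n,i}=e_n$ for $i<p_n-1$, and $s_{n,p_n-1}=e_n-e_{n+1}$. The sum in \eqref{eq:return} telescopes to $e_n$, so $T^{h_n+e_n}$ preserves every level of tower $n$. Since $\Pi_n\to\Id$, the spectrum is discrete and consists of roots of unity.
\end{proof}

\section{Two examples with unbounded cutting parameters}
\label{sec:examples}

Fix $1\le p<q$. The limits below are those used in \cite[Section~6]{ALR}.

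\subsection{Rigid Chacon maps}
Here $p_n\to\infty$, and exactly one spacer is added at each stage. Suppose that $j_n/p_n\to\theta\in(0,1)$. In $j_n$ passages through tower $n$, a point of $E_n$ crosses $j_n$ cyclically consecutive columns, the first of which is uniformly distributed. So it meets the spacer of stage $n$ at most once, and does so with probability $j_n/p_n$. By \eqref{eq:return}, it meets a later spacer with probability at most $2j_n/(p_np_{n+1})\to0$. Lemma~\ref{lem:limit} gives
$$U^{-j_nh_n}\to(1-\theta)\Id+\theta U.$$
This excludes eigenvalues other than $1$, so $T$ is weakly mixing. Proposition~\ref{prop:mazur} applies with $t_n=-\lfloor p_n/(2q)\rfloor h_n$, since $\Sigma(F)=\Sigma(G)=\{0,1\}$.

\subsection{The map of Katok}
Here $p_n$ is even, $s_{n,i}=0$ for $i<p_n/2$, and $s_{n,i}=1$ otherwise. As in \cite{ALR}, we assume that $p_n/h_n\to\infty$. For any $\theta\in(0,1/2)$ we can then find multiples $t_n$ of $h_n(h_n+1)$ with $t_n/h_{n+1}\to\theta$. We claim that, for any such sequence,
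\begin{equation}\label{eq:katok}
\langle U^{t_n}f,g\rangle\to(1-2\theta)\langle f,g\rangle+2\theta\int f\,d\nu\int\bar g\,d\nu.
\end{equation}
It suffices to take $f,g$ in the range of a fixed $\Pi_{n_0}$. Read along tower $n+1$, they are $h_n$-periodic on a lower part and $(h_n+1)$-periodic on an upper part. Each part has about $h_{n+1}/2$ levels, and the means of $f$, $g$ and $f\bar g$ over a period tend to their integrals.

Outside the top $t_n$ levels of each part we have $f\circ T^{t_n}=f$, which gives the first term of \eqref{eq:katok}. The top $t_n$ levels of each part are sent into the other part. For the upper part, we see this column by column at stage $n+1$, discarding the last column and at most one level of every other column. We are thus summing the product of an $h_n$-periodic and an $(h_n+1)$-periodic sequence over $t_n$ consecutive integers. By the Chinese remainder theorem, this sum is $t_n$ times the product of the means. This gives the second term.

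So $T$ is weakly mixing. With $\theta=1/(4q)$, Proposition~\ref{prop:mazur} applies on the space of functions of mean zero, the limits being the distinct constants $F=1-p/(2q)$ and $G=1/2$.

\section{Möbius orthogonality of the symbolic model}
\label{sec:sarnak}

\subsection{The subshift and the arithmetic criterion}
Code $E_1$ by $0$ and its complement by $1$. Read from bottom to top, tower $n$ then spells the word $B_n$, where
$$B_1=0,\qquad B_{n+1}=B_n1^{s_{n,0}}B_n1^{s_{n,1}}\cdots B_n1^{s_{n,p_n-1}}.$$
The \emph{symbolic model} is the shift $S$ on the set $\Omega$ of those $\omega\in\{0,1\}^{\Z}$ whose finite subwords all occur in the words $B_n$.

We need the criterion of Kátai \cite{Ka} and Bourgain--Sarnak--Ziegler \cite{BSZ} for sequences that depend on $N$. Kátai's proof covers this case, and we recall it.

\begin{Lemma}\label{lem:katai}
Let $b_N:\Z\to\mathbb C$ be supported in $[1,N]$, with $|b_N|\le1$. Suppose that $\sum_mb_N(pm)\overline{b_N(qm)}=o(N)$ for all distinct primes $p,q$. Then $\sum_n\mob(n)b_N(n)=o(N)$.
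\end{Lemma}

\begin{proof}
Fix a finite set $\mathcal P$ of primes and put $L=\sum_{p\in\mathcal P}1/p$. Let $\kappa(n)$ count the $p\in\mathcal P$ that divide $n$. Then $\sum_{n\le N}(\kappa(n)-L)^2\le NL+o(N)$. Also $\mob(pm)=-\mob(m)$ unless $p\mid m$, and $\sum_pp^{-2}<1$. Hence
\begin{align*}
L\Bigl|\sum_n\mob(n)b_N(n)\Bigr|
&\le\Bigl|\sum_n\kappa(n)\mob(n)b_N(n)\Bigr|+N\sqrt L+o(N)\\
&\le\sum_{m\le N}\Bigl|\sum_{p\in\mathcal P}b_N(pm)\Bigr|+N+N\sqrt L+o(N).
\end{align*}
By the hypothesis, $\sum_m|\sum_{p\in\mathcal P}b_N(pm)|^2\le NL+o(N)$. By Cauchy--Schwarz, the last line is therefore at most $(2\sqrt L+1)N+o(N)$. Divide by $LN$, and use the fact that $L$ can be arbitrarily large.
\end{proof}

\subsection{Averages over levels}
For each large $N$, suppose that we are given an integer $\ell=\ell(N)$, tending to infinity, and a set $A=A(N)$ of integers. We assume that the intervals $[a,a+h_\ell)$, $a\in A$, are disjoint and that their integer points lie in $[1,N]$. In particular $|A|\le N/h_\ell=o(N)$. For $g\in L^2(X)$ define
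$$b_N^g(a+j)=\frac1{\nu(E_\ell)}\int_{T^jE_\ell}g\,d\nu\qquad(a\in A,\ 0\le j<h_\ell),$$
and $b_N^g=0$ elsewhere on $\Z$. This sequence is linear in $g$, and $|b_N^g|\le\|g\|_\infty$. By Jensen's inequality,
\begin{equation}\label{eq:bessel}
\frac1N\sum_n|b_N^g(n)|^2\le\frac{\|g\|_2^2}{\nu(X_\ell)}.
\end{equation}
Moreover,
\begin{equation}\label{eq:shift}
b_N^{Ug}(n)=b_N^g(n+1)\quad\text{except for at most $2|A|$ values of $n$}.
\end{equation}
Applying Lemma~\ref{lem:katai} to a concatenation of long pieces is an idea from the study of uniquely ergodic models; see \cite{AKLR}. Here the pieces are averages rather than orbits, so $g$ need not be continuous.

Let $H_c$ be the orthogonal complement of the eigenfunctions in $L^2(X)$. We consider the following hypothesis.
\begin{itemize}
\item[(D)] For all distinct primes $p,q$, either the continuous parts of $\sigma^{(p)}$ and $\sigma^{(q)}$ are mutually singular, or $T$ is weakly mixing and $T^p,T^q$ are disjoint in the sense of Furstenberg.
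\end{itemize}

\begin{Prop}\label{prop:cont}
Under {\rm(D)}, $\sum_n\mob(n)b_N^g(n)=o(N)$ for every $g\in H_c$.
\end{Prop}

\begin{proof}
The projection onto $H_c^\perp$ is the conditional expectation on the Kronecker factor, so bounded functions are dense in $H_c$. By \eqref{eq:bessel}, we may assume that $|g|\le1$. Fix distinct primes $p,q$, and define operators $J_N$ on $L^2(X)$ by
$$\langle J_Nu,v\rangle=\frac1N\sum_{m\in\Z}b_N^u(pm)\overline{b_N^v(qm)}.$$
They are uniformly bounded by \eqref{eq:bessel}. By Lemma~\ref{lem:katai}, it is enough to show that $\langle Jg,g\rangle=0$ for every weak limit point $J$ of $(J_N)$. Now \eqref{eq:shift} gives $\langle JU^pu,U^qv\rangle=\langle Ju,v\rangle$ for bounded $u,v$. That is,
$$JU^p=U^qJ.$$

In the first case of (D), choose a Borel set $D$ that carries the continuous part of $\sigma^{(p)}$ and is null for that of $\sigma^{(q)}$. Since $J$ intertwines the spectral projections,
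$$\langle Jg,g\rangle=\langle J\mathbf 1_D(U^p)g,g\rangle=\langle Jg,\mathbf 1_D(U^q)g\rangle=0.$$

In the second case, $J1$ and $J^*1$ are invariant under $U^q$ and $U^p$ respectively, so they are constant. As $J$ preserves positivity, it is a multiple of a Markov operator intertwining $U^p$ and $U^q$. By disjointness, $J$ vanishes on functions of mean zero, and in particular on $g$.
\end{proof}

\subsection{Sarnak's conjecture for the subshift}

\begin{Th}\label{thm:sarnak}
Assume {\rm(D)} and one of the following:
\begin{enumerate}
\item[(i)] the sequence $(p_n)$ is bounded;
\item[(ii)] $T$ is weakly mixing and $\max_is_{n,i}=o(h_n)$.
\end{enumerate}
Then \eqref{eq:sarnak} holds in the symbolic model.
\end{Th}

\begin{proof}
By density, and after shifting $\omega$, we may take $f$ to be the indicator of a cylinder $\{\omega_0\cdots\omega_{r-1}=W\}$. For a given $r$ these indicators add up to $1$, and $\sum_{n\le N}\mob(n)=o(N)$. So we may assume that $W\ne1^r$. Let $g_W$ be the indicator of the set of $x\in X$ for which $x,Tx,\dots,T^{r-1}x$ is coded by $W$.

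Fix $\vep>0$. For large $N$, define $\ell$ by
$$h_\ell\le\vep N<h_{\ell+1}.$$
Fix an occurrence of $\omega_1\cdots\omega_N$ in some $B_{\ell'}$ with $\ell'>\ell$. The word $B_{\ell'}$ is made of copies of $B_\ell$ and of symbols $1$. Let $A$ be the set of starting positions of the copies that lie entirely in $[1,N]$. At most two other copies meet $[1,N]$.

We have $f(S^n\omega)=b_N^{g_W}(n)$ if $[n,n+r)$ lies in one of the complete copies. The same equality holds if $[n,n+r)$ lies in $[1,N]$ and meets no copy, since both sides then vanish. This leaves out at most $2h_\ell+O(r|A|+r)\le2\vep N+o(N)$ values of $n\in[1,N]$. As $\vep$ is arbitrary, it is enough to prove that
\begin{equation}\label{eq:weak}
\frac1N\sum_n\mob(n)b_N^g(n)\to0\qquad\text{for every }g\in L^2(X).
\end{equation}

By \eqref{eq:bessel} and Proposition~\ref{prop:cont}, we need only consider an eigenfunction $g$, say $Ug=\lambda g$ with $|g|=1$. In that case
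$$b_N^g(a+j)=\gamma_N\lambda^j\qquad(a\in A,\ 0\le j<h_\ell),$$
where $\gamma_N$ is the mean of $g$ on $E_\ell$, so that $|\gamma_N|\le1$. By \eqref{eq:dav}, the sum of $\mob(n)\lambda^n$ over a subinterval of $[1,N]$ is $o(N)$, uniformly in the subinterval.

In case (i), the ratio $h_{\ell+1}/h_\ell=p_\ell\,\nu(X_{\ell+1})/\nu(X_\ell)$ is bounded. Hence so is $|A|\le h_{\ell+1}/(\vep h_\ell)$, and \eqref{eq:weak} follows.

In case (ii), $\lambda=1$. The interval $[1,N]$ meets at most $1/\vep+2$ copies of $B_{\ell+1}$. Inside each of them, consecutive copies of $B_\ell$ are separated by $o(h_\ell)$ symbols. Filling these gaps adds $o(N)$ points to $\bigcup_{a\in A}[a,a+h_\ell)$ and turns it into a union of at most $1/\vep+2$ intervals. Again \eqref{eq:weak} follows.
\end{proof}

\begin{Cor}
Sarnak's conjecture is true for the symbolic model of every bounded rank-one construction, and for those of the two examples of Section~\ref{sec:examples}.
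\end{Cor}

\begin{proof}
A bounded construction satisfies (i), and it satisfies (D) by Corollary~\ref{cor:bounded}. The two examples satisfy (ii) and (D) by Section~\ref{sec:examples}.
\end{proof}

\end{document}
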